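\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\SqInf}{\mathsf{SqInf}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}

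\title{Discrete Isoperimetric Inequalities via the Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chen, and Zhang recently extended the Kahn--Kalai--Linial inequality, two inequalities of Talagrand, and the Eldan--Gross inequality to marginally bounded measures on the hypercube that satisfy a Dobrushin condition. We give a short proof of their theorem. It applies the product rule to the generator of ordinary Glauber dynamics, and then uses the maximum principle once and Gr\"onwall's inequality once. Reweighted gradients, strong gradient estimates, and the local Bobkov inequality are not needed. Neither is one of the original hypotheses, the bound on the column sums of the Dobrushin matrix.
\end{abstract}

\section{Introduction}

A Boolean function that is far from constant must have a large boundary. For the uniform measure on $\cube$, four classical results make this precise: the Kahn--Kalai--Linial (KKL) inequality \cite{KKL88}, Talagrand's $L^1$--$L^2$ inequality \cite{Tal94}, his variance--surface-area inequality \cite{Tal93}, and the Eldan--Gross inequality \cite{EG22}. Their usual proofs depend on the independence of the coordinates.

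For dependent coordinates, $L^1$--$L^2$ inequalities were obtained from a log-Sobolev inequality for finite-range particle systems \cite{Vol13} and for Markov random fields of bounded degree \cite{KLMM24}. Chen, Chen, and Zhang \cite{CCZ26} then proved all four inequalities under a Dobrushin condition, with no sparsity assumption, by developing a weighted discrete curvature theory. This paper gives a direct proof of their theorem.

\subsection{Influence and boundary on the hypercube}

Let $\mu$ be a probability measure with full support on $\cube$. Expectations, variances, and entropies are taken under $\mu$. Write $x^i$ for $x$ with its $i$-th coordinate flipped. For $f:\cube\to\{\pm1\}$, call $i$ \emph{pivotal} at $x$ if $f(x^i)\ne f(x)$, and let $s(f)(x)$ be the number of pivotal coordinates. The \emph{influences}, the \emph{surface area}, and the \emph{total squared influence} of $f$ are
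\[
\Inf_i(f):=\mu\{x: f(x^i)\neq f(x)\},\qquad
\SA(f):=\E\sqrt{s(f)},\qquad
\SqInf(f):=\sum_{i=1}^n\Inf_i(f)^2 .
\]

\subsection{Main result}

Dependence is measured by the \emph{Dobrushin matrix} $R$ \cite{Dob68}, which has zero diagonal and entries
\[
R_{ij}:=\max_{x}\ d_{\mathrm{TV}}\bigl(\mu_i(\cdot\mid x_{-i}),\,\mu_i(\cdot\mid (x^j)_{-i})\bigr),\qquad i\ne j .
\]
Here $\mu_i(\cdot\mid x_{-i})$ is the law of coordinate $i$ given all the others. For a matrix, $\norm{\cdot}_2$ denotes the spectral norm and $\norm{\cdot}_1$ the largest absolute column sum.

\begin{theorem}\label{thm:main}
Let $b\in(0,1]$ and $\delta\in(0,1)$, and assume that $\mu$ satisfies:
\begin{enumerate}[(i)]
\item (Marginal boundedness) $b\le\sqrt{\mu(x^i)/\mu(x)}\le 1/b$ for all $x$ and $i$;
\item (Dobrushin condition) $\norm{R}_2\le 1-\delta$.
\end{enumerate}
There is $C>0$, depending only on $b$ and $\delta$, such that every $f:\cube\to\{\pm1\}$ satisfies
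\begin{align}
\max_i\Inf_i(f)&\ge C\,\frac{\log n}{n}\,\Var(f) &&\text{(KKL)},\label{eq:KKL}\\
\sum_{i=1}^n\frac{\Inf_i(f)}{1+\log(1/\Inf_i(f))}&\ge C\,\Var(f) &&\text{($L^1$--$L^2$)},\label{eq:L1L2}\\
\SA(f)&\ge C\,\Var(f)\sqrt{\log\bigl(e/\Var(f)\bigr)} &&\text{(variance--surface-area)},\label{eq:Tal}\\
\SA(f)&\ge C\,\Var(f)\sqrt{\log\bigl(1+e/\SqInf(f)\bigr)} &&\text{(Eldan--Gross)}.\label{eq:EG}
\end{align}
Summands with $\Inf_i(f)=0$ are read as zero, and so are the right-hand sides when $f$ is constant.
\end{theorem}

This contains \cite[Theorem~1.1]{CCZ26}, which assumes in addition that $\norm{R}_1\le C_0$ and lets $C$ depend on $C_0$. The extra assumption does not follow from the other two (Remark~\ref{rem:example}). The application to the Ising model in \cite{CCZ26} follows as before.

\begin{corollary}\label{cor:ising}
Let $\mu(x)\propto\exp(\frac12x^\top Jx)$, where $J$ is symmetric and $\norm{J}_1\le1-\delta$. Then \eqref{eq:KKL}--\eqref{eq:EG} hold with $C$ depending only on $\delta$.
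\end{corollary}

The paper \cite{CCZ26} also proves a local Bobkov inequality and extensions to slices and hypergrids. We make no claim about those results.

\paragraph{Paper organization.}
Section~\ref{sec:approach} describes the argument and where its ingredients come from. Section~\ref{sec:prelim} fixes notation. The proof occupies Sections~\ref{sec:GE} and~\ref{sec:iso}. Like \cite{CCZ26}, it uses Marton's log-Sobolev inequality. Appendix~\ref{app:LSI} includes a short proof of that inequality, so the only substantial result taken on trust is Gross's hypercontractivity theorem.

\section{Our Approach: The Product Rule}\label{sec:approach}

Let $P_t=e^{tL}$ be the semigroup of Glauber dynamics. The product rule shows that a discrete derivative $\partial_j$ passes through $L$ as it would for a product measure, up to an error of size at most
\[
\sum_i R_{ij}\,|\partial_i g(x^j)|.
\]
The only awkward feature of this error is that it is evaluated at $x^j$ instead of $x$. We deal with this in two ways.

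\begin{enumerate}[\bfseries Step 1.]
\item In $L^p(\mu)$, flipping a coordinate costs a constant factor. Gr\"onwall's inequality then shows that $P_t$ is hypercontractive on gradients. This gives \eqref{eq:L1L2} and \eqref{eq:KKL}.
\item Pointwise, flipping a coordinate costs a second derivative, which the dissipation of the heat flow absorbs. The maximum principle then gives $|\nabla P_tf|\lesssim t^{-1/2}$. It follows that $\SA(f)$ is large whenever $\Var(P_tf)$ decays quickly. Hypercontractivity supplies this decay for \eqref{eq:Tal}, and Step~1 supplies it for \eqref{eq:EG}.
\end{enumerate}

\subsection{Comparison with previous work}

\paragraph{Comparison with \cite{CCZ26}.}
The idea of bounding a commutator by the Dobrushin matrix is taken from that paper. Its authors choose special jump rates and reweight the gradient so that second derivatives cancel. They prove a pointwise, coordinate-wise strong gradient estimate, derive from it a local Bobkov inequality for the Gaussian isoperimetric profile, and reach \eqref{eq:EG} by a case analysis. We leave the second derivatives in place and prove only estimates on norms, which makes all of these steps unnecessary. The norm $\norm{R}_1$ enters their proof through a diagonal term of the commutator that does not arise here.

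\paragraph{Comparison with \cite{CEL12,Vol13,KLMM24}.}
The passage from a hypercontractive gradient bound to \eqref{eq:L1L2} is due to Cordero-Erausquin and Ledoux \cite{CEL12}. Bounds of this type for dependent measures appear in \cite{Vol13,KLMM24}. In \cite{KLMM24} the bound comes from a series of iterated commutators, whose terms are counted using the maximum degree. Gr\"onwall's inequality replaces that series.

\paragraph{Comparison with \cite{Led94,Ros20,IZ26}.}
Step~2 is Bernstein's classical method, followed by the duality argument from Ledoux's proof of Buser's inequality \cite{Led94}; see \cite{KKRT16} for graphs. Deducing \eqref{eq:EG} from two opposite bounds on $\Var(P_tf)$ follows van Handel \cite{Ros20} and Ivanisvili and Zhang \cite{IZ26}, and \cite{EKLM25} has a Fourier counterpart. For product measures, the martingale step of that argument is replaced by the semigroup property in \cite{AHT26}, and Lipschitz smoothing is combined with log-convexity in \cite{CL26}. We use both devices. Our contribution is the observation that the two estimates needed for this scheme follow in a few lines from the bound on $\norm{R}_2$.

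\section{Preliminaries}\label{sec:prelim}

We assume (i) and (ii) throughout, and set $\beta:=b^2/2$. The notation $A\lesssim B$ means $A\le C'B$ with $C'$ depending only on $b$ and $\delta$. For functions, $\norm{\cdot}_p$ is the $L^p(\mu)$ norm. For vectors, $|\cdot|$ is the Euclidean norm.

\subsection{Discrete derivatives and Glauber dynamics}

For $g:\cube\to\R$ define
\[
\tau_jg(x):=g(x^j),\qquad \partial_jg:=\tfrac12x_j\,(g-\tau_jg),\qquad \nabla g:=(\partial_jg)_{j\le n},\qquad N_p(g):=\sum_j\norm{\partial_jg}_p^2 .
\]
The function $\partial_jg$ does not depend on $x_j$, the operators $\partial_j$ commute, and
\begin{equation}\label{eq:product}
\partial_j(gh)=g\,\partial_jh+(\partial_jg)\,\tau_jh .
\end{equation}
If $f$ is $\{\pm1\}$-valued, then $|\partial_jf|$ is the indicator that $j$ is pivotal. Hence
\[
\norm{\partial_jf}_p^p=\Inf_j(f),\qquad N_1(f)=\SqInf(f),\qquad \E|\nabla f|=\SA(f).
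\]

Let $m_i(x)$ be the mean of $\mu_i(\cdot\mid x_{-i})$. By the definition of $R$, we have $|\partial_jm_i|\le R_{ij}$ for all $i,j$. \emph{Glauber dynamics} resamples each coordinate at rate one. Its generator is
\begin{equation}\label{eq:L}
Lg=\sum_i q_i\,(\tau_ig-g)=\sum_i(m_i-x_i)\,\partial_ig,
\qquad q_i(x):=\frac{\mu(x^i)}{\mu(x)+\mu(x^i)}=\frac{1-x_im_i(x)}2 .
\end{equation}
The operator $L$ is self-adjoint on $L^2(\mu)$, and $P_t:=e^{tL}$ is a Markov semigroup. The Dirichlet form is
\[
\cE(g,h):=-\E[g\,Lh]=\sum_i\E\bigl[(1-m_i^2)\,\partial_ig\,\partial_ih\bigr].
\]
By (i), $q_i\in[\beta,1-\beta]$, and so $1-m_i^2=4q_i(1-q_i)\in[2\beta,1]$. We use marginal boundedness through the following consequences, valid for $p\ge1$:
\begin{gather}
\norm{\tau_jg}_p\le b^{-2/p}\norm{g}_p,\label{eq:flip}\\
L(g^2)-2g\,Lg=4\sum_iq_i(\partial_ig)^2\ge4\beta|\nabla g|^2,\label{eq:gamma}\\
2\beta N_2(g)\le\cE(g,g)\le N_2(g),\qquad |\cE(g,h)|\le\sum_i\E|\partial_ig\,\partial_ih| .\label{eq:dirichlet}
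\end{gather}

\subsection{Functional inequalities}

Recall that $\Ent(h):=\E[h\log h]-\E h\,\log\E h$ for $h\ge0$.

\begin{theorem}[Marton \cite{Mar19}; proved in Appendix~\ref{app:LSI}]\label{thm:LSI}
Under (i) and (ii) there is $\rho>0$, depending only on $b$ and $\delta$, such that $\Ent(g^2)\le\frac2\rho\,\cE(g,g)$ for all $g$.
\end{theorem}

\begin{theorem}[Gross \cite{Gro75}; see also \cite{DSC96}]\label{thm:gross}
Suppose a reversible Markov semigroup on a finite set satisfies $\Ent(g^2)\le\frac2\rho\,\cE(g,g)$ for all $g$. Then, for all $g$, $t\ge0$, and $1\le p<\infty$,
\[
\norm{P_tg}_{r}\le\norm{g}_p\qquad\text{where } r=1+(p-1)e^{2\rho t}.
\]
Moreover, the Poincar\'e inequality holds: $\rho\Var(g)\le\cE(g,g)$ and $\Var(P_tg)\le e^{-2\rho t}\Var(g)$.
\end{theorem}

Put $p_t:=1+e^{-2\rho t}$, so that $P_t$ is a contraction from $L^{p_t}$ to $L^2$. Put also $\theta_t:=2/p_t-1=\tanh(\rho t)$ and $\theta:=\theta_1$. H\"older's inequality gives
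\begin{equation}\label{eq:holder}
\norm{g}_{p_t}^2\le\norm{g}_1^{2\theta_t}\norm{g}_2^{2(1-\theta_t)} .
\end{equation}

\section{Gradient Estimates}\label{sec:GE}

\begin{lemma}[Commutator identity]\label{lem:comm}
For every $g$ and $j$,
\[
\partial_jLg=(L-1)\,\partial_jg+K_jg,\qquad\text{where}\qquad |K_jg|\le\sum_iR_{ij}\,|\tau_j\partial_ig| .
\]
\end{lemma}

\begin{proof}
Apply the product rule \eqref{eq:product} to the second formula in \eqref{eq:L}:
\[
\partial_jLg=\sum_i(m_i-x_i)\,\partial_i\partial_jg-\tau_j\partial_jg+\sum_i(\partial_jm_i)\,\tau_j\partial_ig .
\]
The first sum is $L\partial_jg$, and $\tau_j\partial_jg=\partial_jg$. Let $K_jg$ be the last sum.
\end{proof}

\subsection{Hypercontractivity for gradients}

\begin{proposition}\label{prop:hyper}
Let $1\le p<\infty$ and $r(t):=1+(p-1)e^{2\rho t}$. Then $N_{r(t)}(P_tg)\le e^{2t/b^2}N_p(g)$ for all $g$ and $t\ge0$.
\end{proposition}

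\begin{proof}
By Lemma~\ref{lem:comm}, $\ddt\partial_jP_tg=(L-1)\partial_jP_tg+K_jP_tg$. Duhamel's formula therefore gives
\[
\partial_jP_tg=e^{-t}P_t\partial_jg+\int_0^te^{-(t-s)}P_{t-s}K_jP_sg\dif s .
\]
Let $a_j(t):=\norm{\partial_jP_tg}_{r(t)}$. By Theorem~\ref{thm:gross}, $P_{t-s}$ is a contraction from $L^{r(s)}$ to $L^{r(t)}$. Together with \eqref{eq:flip}, this yields
\[
a_j(t)\le a_j(0)+b^{-2}\int_0^t\sum_iR_{ij}\,a_i(s)\dif s .
\]
Take Euclidean norms over $j$ and use $\norm{R}_2\le1$ to get $|a(t)|\le|a(0)|+b^{-2}\int_0^t|a(s)|\dif s$. Gr\"onwall's inequality gives $|a(t)|\le e^{t/b^2}|a(0)|$, which is the claim.
\end{proof}

We need two cases: $p=1$, and $p=p_t$ followed by \eqref{eq:holder}. For $0\le t\le1$ they read
\begin{align}
N_1(P_tg)&\lesssim N_1(g),\label{eq:N1}\\
N_2(P_tg)&\lesssim\sum_j\norm{\partial_jg}_1^{2\theta_t}\norm{\partial_jg}_2^{2(1-\theta_t)} .\label{eq:N2}
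\end{align}

\subsection{Lipschitz smoothing}

\begin{proposition}\label{prop:lip}
If $|g|\le1$, then $|\nabla P_tg|\le\dfrac1{\beta\sqrt t}$ pointwise for $0<t\le2$.
\end{proposition}

\begin{proof}
Write $u:=P_tg$, $u_j:=\partial_ju$, $u_{ij}:=\partial_i\partial_ju$, and $D:=\ddt-L$. Then $Du=0$, and $Du_j=-u_j+K_ju$ by Lemma~\ref{lem:comm}. By \eqref{eq:gamma}, every time-dependent function $w$ satisfies
\begin{equation}\label{eq:Dw}
D(w^2)\le2w\,Dw-4\beta|\nabla w|^2 .
\end{equation}
Apply this to $w=u_j$, use $|\tau_ju_i|\le|u_i|+2|u_{ij}|$, and sum over $j$:
\[
D|\nabla u|^2\le\Bigl(-2|\nabla u|^2+2\sum_{i,j}R_{ij}|u_i||u_j|\Bigr)+\sum_{i,j}\Bigl(4R_{ij}|u_j||u_{ij}|-4\beta u_{ij}^2\Bigr).
\]
The first bracket is at most $0$, because $\norm{R}_2\le1$. By completing the square, each term of the second sum is at most $R_{ij}^2u_j^2/\beta$. Since $\sum_iR_{ij}^2\le\norm{R}_2^2\le1$, we obtain $D|\nabla u|^2\le|\nabla u|^2/\beta$.

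Now let $H_t:=u^2+\beta^2t\,|\nabla u|^2$. Using \eqref{eq:Dw} with $w=u$, we find for $t\le2$ that
\[
DH_t\le(-4\beta+\beta^2+\beta t)\,|\nabla u|^2\le0 .
\]
Thus $s\mapsto P_{t-s}H_s$, whose derivative is $P_{t-s}DH_s$, is nonincreasing on $[0,t]$. Hence $\beta^2t|\nabla u|^2\le H_t\le P_t(g^2)\le1$.
\end{proof}

\section{Isoperimetric Inequalities on the Boolean Hypercube}\label{sec:iso}

We now prove Theorem~\ref{thm:main}. Fix a nonconstant $f:\cube\to\{\pm1\}$, and abbreviate
\[
v:=\Var(f)\in(0,1],\qquad I_j:=\Inf_j(f),\qquad W:=\SqInf(f).
\]

\subsection{The \texorpdfstring{$L^1$--$L^2$}{L1-L2} and KKL inequalities}

\begin{proof}[Proof of \eqref{eq:L1L2}]
By the Poincar\'e inequality, \eqref{eq:dirichlet}, and \eqref{eq:N2},
\[
(1-e^{-2\rho})\,v\le v-\Var(P_1f)=2\int_0^1\cE(P_tf,P_tf)\dif t\lesssim\sum_j\int_0^1I_j^{1+\theta_t}\dif t .
\]
Concavity of $\tanh$ gives $\theta_t\ge\theta t$ on $[0,1]$. It remains to note that, for $0<I\le1$,
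\[
\int_0^1I^{\theta t}\dif t\le\min\Bigl\{1,\frac1{\theta\log(1/I)}\Bigr\}\le\frac{2}{\theta\,(1+\log(1/I))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:KKL}]
Let $M:=\max_jI_j$. If $M>n^{-1/2}$, then $M\ge v\,(\log n)/n$, since $\log n\le\sqrt n$. Otherwise every denominator in \eqref{eq:L1L2} is at least $1+\frac12\log n$, and so $v\,(1+\frac12\log n)\lesssim nM$.
\end{proof}

\subsection{The variance--surface-area and Eldan--Gross inequalities}

Both inequalities come from lower bounds on the single quantity
\[
\ell:=\log\frac{v}{\Var(P_2f)} .
\]
It is finite because $P_2$ is injective and fixes constants. The Poincar\'e inequality gives $\ell\ge4\rho$.

\begin{lemma}\label{lem:SA}
$\SA(f)\gtrsim v\sqrt{2+\ell}$.
\end{lemma}

\begin{proof}
Let $0<t\le1$. By \eqref{eq:dirichlet} and Proposition~\ref{prop:lip},
\[
v-\Var(P_tf)=\E[f\,(f-P_{2t}f)]=\int_0^{2t}\cE(f,P_sf)\dif s\le\int_0^{2t}\frac{\E|\nabla f|}{\beta\sqrt s}\dif s=\frac{2\sqrt{2t}}{\beta}\,\SA(f).
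\]
Expanding $f-\E f$ in eigenfunctions of $-L$ gives $\Var(P_tf)=v\sum_kw_ke^{-2t\lambda_k}$, with weights $w_k\ge0$ that sum to one. Jensen's inequality for the concave map $y\mapsto y^{t/2}$ then shows that $\Var(P_tf)\le v\,e^{-\ell t/2}$. Choose $t=2/(2+\ell)$. Since $\ell\ge4\rho$, we get $v-\Var(P_tf)\ge v\,(1-e^{-\ell/(2+\ell)})\gtrsim v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Tal}]
As $f$ is $\{\pm1\}$-valued, $\norm{f-\E f}_1=\norm{f-\E f}_2^2=v$. Hypercontractivity and \eqref{eq:holder} give
\begin{equation}\label{eq:decay1}
\Var(P_2f)\le\Var(P_1f)\le\norm{f-\E f}_{p_1}^2\le v^{1+\theta}.
\end{equation}
Hence $2+\ell\ge\theta\log(e/v)$, and Lemma~\ref{lem:SA} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:EG}]
Let $g:=P_1f$. By \eqref{eq:N1}, $N_1(g)\lesssim W$. By \eqref{eq:dirichlet} and the eigenfunction expansion above, $2\beta N_2(g)\le\cE(g,g)=v\sum_kw_k\lambda_ke^{-2\lambda_k}\le v$. The Poincar\'e inequality, \eqref{eq:N2}, and H\"older's inequality for the sum over $j$ now give
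\begin{equation}\label{eq:decay2}
\Var(P_2f)\lesssim N_2(P_1g)\lesssim N_1(g)^\theta N_2(g)^{1-\theta}\lesssim W^\theta v^{1-\theta}.
\end{equation}
Multiplying \eqref{eq:decay1} by \eqref{eq:decay2} yields $\Var(P_2f)^2\lesssim v^2W^\theta$. In other words, $\theta\log(1/W)\le2\ell+C'$, where $C'$ depends only on $b$ and $\delta$. Therefore
\[
\log(1+e/W)\le2+\max\{0,\log(1/W)\}\lesssim2+\ell,
\]
and Lemma~\ref{lem:SA} finishes the proof of \eqref{eq:EG} and of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Application to the Ising model}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
Let $h_i(x):=\sum_{j\ne i}J_{ij}x_j$, so that $|h_i|\le1$. Since $\mu(x^i)/\mu(x)=e^{-2x_ih_i(x)}$, condition (i) holds with $b=1/e$. Since $m_i=\tanh h_i$ and $\tanh$ is $1$-Lipschitz, $R_{ij}\le|J_{ij}|$. By the symmetry of $J$, all row and column sums of $R$ are then at most $1-\delta$, which gives (ii).
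\end{proof}

\begin{remark}\label{rem:example}
Outside the Ising family, (i) and (ii) do not bound $\norm{R}_1$. For odd $n$, consider $\mu\propto e^{F}$ on $\{\pm1\}^{n+1}$, where
\[
F(x_0,\dots,x_n)=\tfrac14\,x_0\sin\bigl((x_1+\dots+x_n)/\sqrt n\bigr).
\]
Condition (i) holds with $b=e^{-1/4}$. From $m_i=\tanh(\partial_iF)$ we get $R_{0i},R_{i0}\le1/(4\sqrt n)$ and $R_{ij}\le1/(4n)$ for $i,j\ge1$, so $\norm{R}_2\le1/2$. However, $R_{i0}=\tanh(\frac14\sin n^{-1/2})$ for every $i\ge1$, so $\norm{R}_1$ is of order $\sqrt n$.
\end{remark}

\appendix
\section{Proof of the Log-Sobolev Inequality}\label{app:LSI}

This appendix is not new, and a reader who accepts Marton's theorem can skip it. The lemma below is a Dobrushin--F\"ollmer covariance estimate \cite{Fol82}, obtained from the Poisson equation in the manner of Wu \cite{Wu06}. The induction that follows is Marton's \cite{Mar19}. From the main text we use only \eqref{eq:product}--\eqref{eq:dirichlet} and Lemma~\ref{lem:comm}.

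\begin{lemma}\label{lem:cov}
Every $h:\cube\to\R$ satisfies $\sum_k\Cov(h,x_k)^2\le\delta^{-2}N_1(h)$.
\end{lemma}

\begin{proof}
Let $y_k:=\Cov(h,x_k)$. The operator $L$ is self-adjoint and its kernel consists of the constants, so there is $\phi$ with $-L\phi=\sum_ky_k(x_k-\E x_k)$. By Lemma~\ref{lem:comm}, $(1-L)\partial_j\phi=y_j+K_j\phi$. The operator $(1-L)^{-1}=\int_0^\infty e^{-t}P_t\dif t$ does not increase the supremum norm. So the numbers $a_j:=\max_x|\partial_j\phi(x)|$ satisfy $a_j\le|y_j|+\sum_iR_{ij}a_i$, and (ii) gives $|a|\le|y|/\delta$. Finally, by \eqref{eq:dirichlet},
\[
|y|^2=\cE(h,\phi)\le\sum_ja_j\norm{\partial_jh}_1\le\delta^{-1}|y|\sqrt{N_1(h)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
Let $A:=(\beta\delta)^{-2}$. We show by induction on $n$ that $\Ent(g^2)\le A\,N_2(g)$ for every $\mu$ satisfying (i) and (ii). By \eqref{eq:dirichlet}, this gives the theorem with $\rho=4\beta^3\delta^2$.

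Let $h:=g^2$, normalized so that $\E h=1$. For each $k$,
\begin{equation}\label{eq:chain}
\Ent(h)=\Ent\bigl(\E[h\mid x_k]\bigr)+\E\bigl[\Ent_{\mu(\cdot\mid x_k)}(h)\bigr].
\end{equation}
The conditioned measure $\mu(\cdot\mid x_k)$ satisfies (i). It also satisfies (ii), because its Dobrushin matrix is nonnegative and entrywise at most a principal submatrix of $R$. By induction, the last term of \eqref{eq:chain} is at most $A\sum_{j\ne k}\norm{\partial_jg}_2^2$. (It vanishes when $n=1$.)

For the first term, use $z\log z\le z^2-z$ and $\Var(x_k)\ge\E[1-m_k^2]\ge2\beta$:
\[
\Ent\bigl(\E[h\mid x_k]\bigr)\le\Var\bigl(\E[h\mid x_k]\bigr)=\frac{\Cov(h,x_k)^2}{\Var(x_k)}\le\frac{\Cov(h,x_k)^2}{2\beta}.
\]
By \eqref{eq:product}, $\partial_jh=(g+\tau_jg)\,\partial_jg$. The Cauchy--Schwarz inequality and \eqref{eq:flip} then give $N_1(h)\le(1+1/b)^2N_2(g)\le(2/\beta)N_2(g)$. Summing \eqref{eq:chain} over $k$ and applying Lemma~\ref{lem:cov}, we conclude that
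\[
n\Ent(h)\le\frac{N_1(h)}{2\beta\delta^2}+(n-1)A\,N_2(g)\le nA\,N_2(g).\qedhere
\]
\end{proof}

\end{document}
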